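\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[A note on Nenashev's theorem]{A note on Nenashev's theorem for forms of equal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nenashev's theorem on Fr\"oberg's conjecture for forms of equal degrees. The stationarity lemma on which the earlier proofs rest is replaced by a single count of transcendence degree.
\end{abstract}
\maketitle

Fix an algebraically closed field $\K$ of characteristic zero, and write $S_d$ for the space of forms of degree $d$ in $S=\K[x_1,\ldots,x_n]$. The following prediction was made by R.\,Fr\"oberg in~\cite{Fr}.

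\begin{conjecture}
\label{FrC}
The quotient of $S$ by generic forms of degrees $d_1,\ldots,d_z$ has Hilbert series
$$\left[\frac{(1-t^{d_1})\cdots(1-t^{d_z})}{(1-t)^n}\right],$$
where the brackets delete all terms from the first negative one onwards.
\end{conjecture}

The known cases include $n=2$ (Fr\"oberg~\cite{Fr}), $n=3$ (D.\,J.\,Anick~\cite{An}) and $z=n+1$ (R.\,Stanley~\cite{St}). For generators of one degree $d$, the conjecture holds in degree $d+1$ by M.\,Hochster and D.\,Laksov~\cite{HL}. M.\,Boij, E.\,Dannetun and S.\,Lundqvist~\cite{BDL} recently proved it in degree $d+2$ for $d>2$, and up to degree $2d-1$ for large $n$.

Our subject is a theorem of G.\,Nenashev~\cite[Theorem~1]{Ne}, which applies in every degree and also to special families of forms. Let $\cD_d\subseteq S_d$ be a set that contains a nonzero form and is stable under $GL_n(\K)$. We write $HF_{(\cD_d,z)}(e)=h$ if the ideal ${<}g_1,\ldots,g_z{>}$ has dimension $h$ in degree $e$ for all $(g_1,\ldots,g_z)$ in a dense open subset of $\cD_d^{\,z}$.

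\begin{thm}[Nenashev]
\label{mainthm}
For positive integers $d,k,z$, put $m=\dim S_k$ and $N=\dim S_{d+k}$.
\begin{itemize}
\item If $z\leq \frac Nm-m$, then $HF_{(\cD_d,z)}(d+k)=zm$.
\item If $z\geq \frac Nm+m$, then $HF_{(\cD_d,z)}(d+k)=N$.
\end{itemize}
\end{thm}

The proof in~\cite{Ne} follows the sequence of dimensions of the intersections ${<}g_1,\ldots,g_z{>}_{d+k}\cap{<}g{>}_{d+k}$ as $z$ grows. If two consecutive terms are equal and nonzero, then exchanging the generators one at a time shows that the intersection does not depend on them. It follows that the sequence increases strictly between two thresholds, which are then estimated. B.\,\AA dlandsvik~\cite{Ad} had found a similar argument for secant varieties. A.\,Taveira Blomenhofer and A.\,Casarotti unified the two in their \emph{stationarity lemma}~\cite{BC1}, and later extended it to forms of different degrees~\cite{BC2}. As far as I know, all earlier proofs of Theorem~\ref{mainthm} take this route.

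The proof below needs no sequence of intersections, no exchange of generators and no induction. It uses one syzygy and the following observation: \emph{a linear functional takes only $m$ values on a basis of $gS_k$, and fixing $m$ values leaves all but at most $m$ of the generators generic.} This is a basic property of transcendence degree; what appears to be new is its use here. The last step, in which the irreducibility of $S_{d+k}$ turns one fixed form of the ideal into all forms of that degree, is taken from~\cite{Ne}.

\begin{example}
Take $n=5$, $d=10$, $k=1$, as in~\cite{Ne}, so that $m=5$ and $N=1365=273\cdot 5$. Any $274$ forms of degree $10$ have a linear syzygy, so generic ideals with $273$ generators meet a fixed space $gS_1$. Now take $278$ generic forms and a functional that kills their ideal in degree $11$. Once its $5$ values on a basis of $gS_1$ are fixed, some $273$ of the forms are still generic. The functional therefore kills the forms in $gS_1$ produced by the syzygy for \emph{every} choice of $273$ generators. This puts a fixed nonzero form in the ideal, and hence all of $S_{11}$.
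\end{example}

\section*{Proofs}

\begin{proof}[\bf Proof of Theorem~\ref{mainthm}]
Both claims say that the map $(f_i)\mapsto\sum f_ig_i$ from $S_k^{\,z}$ to $S_{d+k}$ has maximal rank, which is an open condition on $(g_1,\ldots,g_z)$. The orbit of any nonzero $g\in S_d$ is irreducible, and its closure contains the $d$-th power of every linear form $\ell$. Indeed, $\ell^d=g(\ell(x)p)$ for a point $p$ with $g(p)=1$, and the linear map $x\mapsto \ell(x)p$ is a limit of invertible ones. So it is enough to prove the claims for powers of generic linear forms.

Let $a_i=(a_{i1},\ldots,a_{in})$, $i\geq1$, be rows of independent indeterminates, let $F$ be the field they generate over $\K$, and put $\ell_i=a_{i1}x_1+\cdots+a_{in}x_n$. Consider the $F$-vector spaces
$$V=F[x]_{d+k},\qquad U_z={<}\ell_1^d,\ldots,\ell_z^d{>}_{d+k}\subseteq V.$$
The generic rank that we have to find is $\dim_F U_z$.

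\begin{lemma}
\label{key}
If $\dim_F U_{s+1}<(s+1)m$, then $U_{s+m}=V$.
\end{lemma}

\begin{proof}
There is a syzygy $f_1\ell_1^d+\cdots+f_{s+1}\ell_{s+1}^d=0$, where the $f_i$ are forms of degree $k$ with coefficients in $\K[a_1,\ldots,a_{s+1}]$ and, after renumbering, $f_{s+1}\neq0$. Give $a_{s+1}$ a value in $\K^n$ at which $f_{s+1}\ell_{s+1}^d$ stays nonzero. Then $\ell_{s+1}$ becomes a form $\ell\in S_1$, and this product becomes a nonzero element
$$v(a_1,\ldots,a_s)=\sum_\mu \mu(a_1,\ldots,a_s)\,v_\mu\ \in U_s,\qquad v_\mu\in\ell^dS_k,$$
where $\mu$ runs over distinct monomials in the entries of $a_1,\ldots,a_s$. Renaming the indeterminates, we see that $v(a_{i_1},\ldots,a_{i_s})\in U_{s+m}$ whenever $i_1<\cdots<i_s\leq s+m$.

Let $\lambda\colon V\to F$ be any $F$-linear functional that vanishes on $U_{s+m}$. The field $E=\K\bigl(\lambda(\ell^dS_k)\bigr)$ is generated over $\K$ by $m$ elements. Among the $(s+m)n$ entries of $a_1,\ldots,a_{s+m}$, choose a maximal set $T$ that is algebraically independent over~$E$. All these entries are algebraic over $E(T)$, so
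$$(s+m)n\leq \operatorname{trdeg}_\K E(T)\leq m+|T|.$$
Thus $T$ omits at most $m$ entries, and so it contains $s$ complete rows $a_{i_1},\ldots,a_{i_s}$. The equation
$$0=\lambda\bigl(v(a_{i_1},\ldots,a_{i_s})\bigr)=\sum_\mu \mu(a_{i_1},\ldots,a_{i_s})\,\lambda(v_\mu)$$
is a polynomial relation among elements of $T$ with coefficients $\lambda(v_\mu)\in E$. Hence every $\lambda(v_\mu)$ is zero. Since $\lambda$ was arbitrary, every $v_\mu$ lies in $U_{s+m}$, and therefore $U_{s+m}\cap S_{d+k}\neq0$.

This intersection is stable under each $B\in GL_n(\K)$, because the automorphism $x\mapsto Bx$, $a_i\mapsto a_iB^{-1}$ of $F[x]$ fixes every $\ell_i$. As $S_{d+k}$ is an irreducible $GL_n(\K)$-module, we get $S_{d+k}\subseteq U_{s+m}$, that is, $U_{s+m}=V$.
\end{proof}

If $z\leq \frac Nm-m$, take $s=z-1$. Then $\dim_F U_{s+m}\leq(s+m)m<N$, so Lemma~\ref{key} forces $\dim_F U_z=zm$.

If $z\geq \frac Nm+m$, take $s=z-m$. Then $\dim_F U_{s+1}\leq N<(s+1)m$, so Lemma~\ref{key} gives $U_z=V$.
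\end{proof}

\begin{remark}
The characteristic matters only for the irreducibility of $S_e$, $e=d+k$, a standard fact whose proof we recall. A nonzero invariant subspace is spanned by monomials, since it is stable under diagonal matrices. The substitution $x_i\mapsto x_i+x_1$ $(i>1)$ turns any monomial of degree $e$ into a form involving $x_1^e$. So the subspace contains $x_1^e$, and hence $(x_1+\cdots+x_n)^e$, in which every monomial of degree $e$ occurs.
\end{remark}

\begin{remark}
The count loses nothing against the stationarity argument. If $\lambda$ does not vanish on $\ell^dS_k$, we may rescale it so that one of the $m$ generators of $E$ equals~$1$. The same proof then gives Lemma~\ref{key} with $U_{s+m-1}$ in place of $U_{s+m}$. This is best possible for $d=k=1$ and $n\geq2$, where $m=n$: two linear forms have a linear syzygy, while $n-1$ linear forms do not generate all quadrics.
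\end{remark}

\end{document}
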